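\documentclass[12pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,eucal,mathptmx}
\usepackage{hyperref}

\newcommand{\op}{\mathrm{op}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\rmZ}{\mathrm{Z}}
\newcommand{\Ho}{\mathbf{Ho}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\PrV}{\mathrm{Pr}_{\cV}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\FunL}{\mathrm{Fun}^{\mathrm{L}}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
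\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Centers of Morita bicategories without coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

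\begin{document}
\maketitle
\renewcommand{\abstractname}{}

\begin{abstract}
\noindent
We show that the Drinfeld center of the bicategory of algebras and bimodules in a pointed presentably monoidal $\infty$-category is the homotopy category of the coherent center of the base, and that the characteristic homomorphism is bijective. Thus a family of bimodules that commutes with all bimodules up to unspecified isomorphisms comes from a coherent central object, unique up to equivalence. This extends a theorem of Meir and Szymik about rings. For algebras with several objects no zero object is needed; for algebras with one object we give a counterexample. For dg algebras and dg categories, the centers are described by modules over topological Hochschild homology.

\vspace{\baselineskip}
\noindent MSC: 18N10 (primary), 18M15, 18N60, 16E40 (secondary).

\vspace{\baselineskip}
\noindent Keywords: Drinfeld centers, bicategories, bimodules, lax limits, dg categories, topological Hochschild homology.
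\end{abstract}

\section*{Introduction}

Two elements of a ring either commute or they do not. In a bicategory~$\bbB$, commuting can be a property or a structure, and this leads to two centers. The center~$\rmZ(\Ho(\bbB))$ of the classifying category consists of families of isomorphism classes of $1$-endomorphisms that commute with every $1$-morphism up to {\em some} isomorphism. In the Drinfeld center~$\bfZ(\bbB)$, introduced in this generality by Meir and Szymik~\cite{MS}, the isomorphisms are specified, natural, and multiplicative. Forgetting them defines the {\em characteristic homomorphism}
\[
\Iso(\bfZ(\bbB))\longrightarrow\rmZ(\Ho(\bbB)).
\]
It can fail to be injective, and it can fail to be surjective, already for fusion categories~\cite[Section~5]{MS}. When the bicategory comes from a homotopy theory, there is also a homotopy coherent center, which involves infinitely many further layers of data and obstructions, see~\cite{Szymik}.

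For the bicategory of rings and bimodules, Meir and Szymik identify the Drinfeld center with the category of abelian groups, and they find the characteristic homomorphism to be bijective~\cite[Proposition~6.3, Theorem~6.4]{MS}. Here we replace abelian groups by any presentably monoidal $\infty$-category~$\cV$ with a zero object. It need not be symmetric, additive, or stable. Let~$\bbM(\cV)$ be the bicategory of algebras in~$\cV$, bimodules, and {\em homotopy classes} of bimodule maps, and let~$\cZ(\cV)$ be the coherent center of~$\cV$. Our main result, Theorem~\ref{thm:morita}, says that
\[
\bfZ(\bbM(\cV))\simeq\h\cZ(\cV)
\qquad\text{and}\qquad
\rmZ(\Ho(\bbM(\cV)))\cong\Iso(\h\cZ(\cV)).
\]
If algebras are allowed to have several objects, the same holds for all~$\cV$, pointed or not. For algebras with one object, the hypothesis cannot be omitted.

The Morita invariance of centers is well known when all coherence data are retained: see Schauenburg~\cite{Schauenburg} and M\"uger~\cite{Mueger} for tensor categories, and Ben-Zvi, Francis, and Nadler~\cite{BFN} for $\infty$-categories of sheaves. The point of the present results is that these data can be discarded and then recovered. Apart from the case of algebras over a commutative ring, stated in~\cite{MS}, we know of no earlier result of this kind. The second formula appears to be new even for ordinary tensor categories, where it says that isomorphism classes of bimodules detect both the existence and the choice of a half-braiding.

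The derived case has a different answer from the classical one. For dg algebras over a commutative ring~$k$, the Drinfeld center is the homotopy category of modules over~$\THH(k)$. For~$k=\bbZ$ and~$k=\bbF_p$ it has objects that do not come from the derived category of~$k$. We also determine the center of the Morita homotopy category of small dg categories, and all natural Hochschild cohomology classes over~$\bbF_p$.

Section~\ref{sec:review} fixes the notation. In Section~\ref{sec:natural} we show that a coherent natural operation on modules is always given by a central object. Section~\ref{sec:lax} produces such operations from incoherent ones, by exhibiting a whole diagram of modules as a subquotient of a single module. These two steps are combined in Section~\ref{sec:comparison} and applied to algebras in Section~\ref{sec:algebras}. The examples are in Section~\ref{sec:examples}, and the counterexample is in Section~\ref{sec:counter}.

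\section{A review of centers and module categories}\label{sec:review}

We use $\infty$-categories as in~\cite{HTT,HA}, with ordinary categories as a special case, and we write~$\h$ for the passage to homotopy categories. Algebras and diagrams are small with respect to a fixed universe, and centers of bicategories are formed in a larger one. Numbers in~\cite{MS} refer to the arXiv version of December 2014.

\begin{definition}[\cite{MS}]
An object~$(P,p)$ of the {\em Drinfeld center}~$\bfZ(\bbB)$ consists of $1$-morphisms~$P(x)\colon x\to x$ for all objects~$x$, and of isomorphisms $p(M)\colon P(y)M\to MP(x)$ that are natural in~$M\colon x\to y$. Suppressing constraints, they satisfy $p(\Id)=\id$ and $p(MN)=(Mp(N))\circ(p(M)N)$. A morphism $(P,p)\to(P',p')$ is a family of $2$-morphisms $f(x)\colon P(x)\to P'(x)$ with $p'(M)\circ(f(y)M)=(Mf(x))\circ p(M)$. The tensor product is given by composition. The {\em classifying category}~$\Ho(\bbB)$ has the isomorphism classes of $1$-morphisms as its morphisms, and~$\rmZ(\Ho(\bbB))$ is the monoid of endomorphisms of its identity functor.
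\end{definition}

\subsection{Modules}

Let~$\PrL$ be the $\infty$-category of presentable $\infty$-categories and colimit-preserving functors, with tensor product~$\bt$. Throughout, $(\cV,\ot,\one)$ is an associative algebra in~$\PrL$, and~$\PrV$ is the $\infty$-category of right $\cV$-modules in~$\PrL$. Limits and cotensors in~$\PrV$ are computed on underlying $\infty$-categories. The colimit-preserving $\cV$-linear functors form an $\infty$-category
\[
\Fun_\cV(C,C')\simeq\lim_{[n]\in\Delta}\FunL(C,\FunL(\cV^{\bt n},C')).
\]
A morphism in~$\PrV$ is a {\em localization} if its right adjoint is fully faithful. We will often use that a limit of fully faithful functors is fully faithful, and that its essential image consists of the objects all of whose components lie in the respective essential images. In particular:
\begin{equation}\label{eq:ff}
\parbox{0.8\linewidth}{Precomposition with a localization, and postcomposition with a fully faithful morphism, are fully faithful functors on~$\Fun_\cV$.}
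\end{equation}

Call a regular cardinal~$\kappa$ {\em suitable} if~$\cV$ is $\kappa$-compactly generated and its $\kappa$-compact objects form a monoidal subcategory~$\cV^\kappa$. All sufficiently large regular cardinals are suitable. Then $\PrV^\kappa\subseteq\PrV$ denotes the subcategory of $\kappa$-compactly generated modules~$C$ with $C^\kappa\ot\cV^\kappa\subseteq C^\kappa$, and of morphisms that preserve $\kappa$-compact objects. These subcategories increase with~$\kappa$, and their union is~$\PrV$, which we also denote by~$\PrV^\infty$. The functor $\PrV^\kappa\to\Cat$, $C\mapsto C^\kappa$, has as its left adjoint the {\em free module} functor
\[
F(I)=\Psh(I)\bt\cV\simeq\Fun(I^\op,\cV).
\]
The unit is $i\mapsto y(i)\bt\one$, where~$y$ is the Yoneda embedding.

\begin{definition}
The {\em coherent center} of~$\cV$ is the $\infty$-category $\cZ(\cV)=\Fun_{\cV|\cV}(\cV,\cV)$ of endofunctors of~$\cV$ as a bimodule in~$\PrL$. Let~$\cZ_\kappa(\cV)$ be the full subcategory of those~$Z$ for which the {\em underlying object}~$Z(\one)$ is $\kappa$-compact, and set $\cZ_\infty(\cV)=\cZ(\cV)$.
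\end{definition}

If~$\cV$ is an ordinary category, then~$\cZ(\cV)$ is its usual Drinfeld center. In general, an object~$Z$ acts on each module~$C\simeq C\bt_\cV\cV$ by $Z_C=\id_C\bt_\cV Z$, naturally in~$C$. On objects we have $Z_C(x)\simeq x\ot Z(\one)$.

\subsection{Bicategories of modules}

Let~$\kappa$ be suitable or~$\infty$. A full subcategory $\cB\subseteq\PrV^\kappa$ determines a bicategory~$\bbB$ with the same objects, where~$\bbB(C,C')$ is the full subcategory of~$\h\Fun_\cV(C,C')$ on the morphisms of~$\cB$. Thus $\Ho(\bbB)=\h\cB$, and the action above gives a tensor functor
\[
\Theta\colon\h\cZ_\kappa(\cV)\longrightarrow\bfZ(\bbB).
\]

\begin{example}
The {\em Morita bicategory}~$\bbM(\cV)$ is obtained for~$\kappa=\infty$ from the modules~$\LMod_A(\cV)$, where~$A$ runs through the algebras in~$\cV$. By~\cite[Theorem~4.8.4.1]{HA}, the objects of $\Fun_\cV(\LMod_A(\cV),C)$ are the right $A$-modules in~$C$. Hence $\bbM(\cV)(A,B)$ is the homotopy category of $(B,A)$-bimodules, and composition is the relative tensor product.
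\end{example}

\begin{example}
For~$x\in C$, let $\Hom(x,-)\colon C\to\cV$ be right adjoint to $v\mapsto x\ot v$. The object~$x$ is {\em atomic} if this functor preserves colimits and the canonical maps $\Hom(x,x')\ot v\to\Hom(x,x'\ot v)$ are equivalences. The module~$C$ is {\em atomically generated} if there is a set of atomic objects for which these functors are jointly conservative. Examples are~$F(I)$, generated by the~$y(i)\bt\one$, and~$\LMod_A(\cV)$, generated by~$A$. For~$\kappa=\infty$, these modules define a bicategory~$\bbP(\cV)$. We think of it as the bicategory of algebras with several objects, that is, of enriched categories and profunctors; compare~\cite[Section~1]{Ramzi:dualizable}.
\end{example}

\section{Natural operations on modules}\label{sec:natural}

In this section we show that linearity of a coherent natural operation is automatic: naturality with respect to functors alone already yields an object of~$\cZ(\cV)$.

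For small diagrams $X,Y\colon S\to\PrV$ we consider the ends
\[
\Nat(X,Y)=\int_{s\in S}\Fun_\cV(X_s,Y_s)
\qquad\text{and}\qquad
\Nat^\h(X,Y)=\int_{s\in S}\h\Fun_\cV(X_s,Y_s).
\]
These are limits of $\infty$-categories over the twisted arrow category of~$S$, see~\cite[Section~2]{GHN}. We write~$\End(X)$ and~$\End^\h(X)$ if~$X=Y$. The second is an ordinary category. Its objects are families~$P(s)\colon X_s\to X_s$ with isomorphisms $P(t)X(a)\cong X(a)P(s)$ for the arrows $a\colon s\to t$, compatible with identities, composition, and homotopies between arrows. Its morphisms are the compatible families of $2$-morphisms. There are evident functors
\[
\cZ(\cV)\longrightarrow\End(X),\qquad
\h\End(X)\longrightarrow\End^\h(X),\qquad
\bfZ(\bbB)\longrightarrow\End^\h(X),
\]
the last one if~$X$ takes values in~$\cB$. All restrictions to~$X$ will be denoted by~$(-)|X$.

\begin{definition}
Let $\cB\subseteq\PrV^\kappa$ be a full subcategory that contains all free modules. A subcategory $\cJ\subseteq\cB$ is {\em admissible} if there is a suitable~$\lambda$, equal to~$\kappa$ unless $\kappa=\infty$, such that~$\cJ$ is a small full subcategory of~$\PrV^\lambda$ that contains all~$F([n])$, and contains~$F(C^\lambda)$ whenever it contains~$C$. We regard~$\cJ$ as a diagram by way of its inclusion.
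\end{definition}

Every small collection of objects and morphisms of~$\cB$ lies in an admissible subcategory: choose~$\lambda$ and close up in countably many steps. In particular, the admissible subcategories are directed by inclusion.

The following lemma is similar in spirit to the rigidity of the Yoneda embedding, for which see~\cite{Ramzi:Yoneda}.

\begin{lemma}\label{lem:rigid}
For every presentable $\infty$-category~$H$, the functor
\[
c\colon H\longrightarrow\int_{[n]\in\Delta}\Fun([n],\Psh([n])\bt H),\qquad u\longmapsto(i\mapsto y(i)\bt u),
\]
is an equivalence.
\end{lemma}

\begin{proof}
The end is a limit over the arrows $f\colon[m]\to[n]$, and the component~$c_f$ of~$c$ sends~$u$ to the diagram $i\mapsto y(f(i))\bt u$ on~$[m]$. Let $\pi\colon\Psh([n])\bt H\to H$ be induced by~$[n]\to[0]$. In $\Psh([n])\bt H=\Fun([n]^\op,H)$, the functor~$y(k)\bt-$ is left adjoint to evaluation at~$k$. Therefore~$\pi$ induces equivalences
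\[
\Map(y(k)\bt u,y(l)\bt u')\simeq\Map(u,u')\qquad\text{for }k\leqslant l.
\]
Mapping spaces between diagrams on~$[m]$ are limits over pairs~$i\leqslant j$. It follows that composition with~$\pi$ is fully faithful on the diagrams whose value at each~$i$ has the form~$y(f(i))\bt u_i$. Since~$\pi c_f$ is the fully faithful inclusion of the constant diagrams, each~$c_f$ is fully faithful. The twisted arrow category of~$\Delta$ is weakly contractible, so that~$c$ is a limit of the~$c_f$ and is fully faithful as well.

Let~$(T_n)$ be an object of the end, and put~$u=T_0$. Naturality for the maps $[0]\to[n]$ gives $T_n(i)\simeq y(i)\bt u$. Naturality for $[n]\to[0]$ shows that~$\pi T_n$ is constant with value~$u$. By the first paragraph, $T_n\simeq c_{\id}(u)$. The component at~$f$ is then $T_nf\simeq c_f(u)$, and so~$(T_n)$ is in the essential image of~$c$.
\end{proof}

\begin{proposition}\label{prop:linear}
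For every admissible~$\cJ$, the functor $\cZ(\cV)\to\End(\cJ)$ is an equivalence.
\end{proposition}

\begin{proof}
We show more generally that
\[
\theta\colon\Fun_{\cV|\cV}(M,N)\longrightarrow\int_{C\in\cJ}\Fun_\cV(C\bt_\cV M,C\bt_\cV N)
\]
is an equivalence for all $\cV$-bimodules~$M$ and~$N$ in~$\PrL$. Both sides turn colimits in~$M$ into limits. By the bar resolution we may assume that $M=\cV\bt K\bt\cV$ is free. Then the source is $H=\FunL(K,N)$, and the target is $\int_C\FunL(C,G(C))$, where $G(C)=\FunL(K,C\bt_\cV N)$. Write $U(C)=C^\lambda$. As $C\simeq\Ind_\lambda(UC)$, restriction is a fully faithful functor
\[
\rho\colon\int_{C\in\cJ}\FunL(C,G(C))\longrightarrow\int_{C\in\cJ}\Fun(UC,G(C)).
\]

Let $\cK\subseteq\Cat$ be the full subcategory on the~$[n]$ and the~$UC$ for~$C\in\cJ$. By admissibility, $F\dashv U$ restricts to an adjunction between~$\cK$ and~$\cJ$. Hence precomposition with~$U$ is left adjoint to precomposition with~$F$. Moreover, the inclusion $\cK\to\Cat$ is left Kan extended from~$\Delta$, because every $\infty$-category is the colimit of its simplices. These two facts give
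\[
\int_{C\in\cJ}\Fun(UC,G(C))\simeq\int_{I\in\cK}\Fun(I,GF(I))\simeq\int_{[n]\in\Delta}\Fun([n],GF([n])).
\]
Finally, the natural functor $\Psh(I)\bt H\to\FunL(K,\Psh(I)\bt N)=GF(I)$ is an equivalence, as both sides are~$\Fun(I^\op,H)$. Under these identifications,~$\rho\theta$ sends~$u$ to $i\mapsto y(i)\bt u$. It is an equivalence by Lemma~\ref{lem:rigid}. Since~$\rho$ is fully faithful,~$\theta$ is an equivalence, too.
\end{proof}

\section{Lax limits and rectification}\label{sec:lax}

We now explain how one endomorphism of one module can determine a coherent endomorphism of a whole diagram. The reason is that, for an endomorphism, descending to a localization or preserving a full submodule is a property and involves no choices.

\subsection{Diagrams as subquotients}

Let~$Q$ be a small poset, and let $D\colon Q\to\PrV$ be a diagram. Each weight $w\colon Q\to\Cat$ defines a module $\{w,D\}=\int_i\Fun(w(i),D_i)$. We use the weights
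\[
w(i)=\{j\mid j\leqslant i\},\qquad w_q(i)=\{j\mid q\leqslant j\leqslant i\},\qquad \delta_q(i)=\Map_Q(q,i).
\]
Put $L=L(D)=\{w,D\}$ and $L^q=\{w_q,D\}$, and note that $\{\delta_q,D\}\simeq D_q$. The maps $w\leftarrow w_q\to\delta_q$ induce morphisms
\begin{equation}\label{eq:cospan}
L\overset{e_q}{\longrightarrow}L^q\overset{m_q}{\longleftarrow}D_q
\end{equation}
in~$\PrV$ that are natural in~$q\in Q$.

The module~$L$ is the {\em lax limit} of~$D$. By~\cite[Sections~4 and~7]{GHN}, it is the $\infty$-category of sections of the cocartesian fibration classified by~$D$. Likewise $L^q=L(D|Q_{\geqslant q})$, and~$e_q$ restricts sections. Thus an object of~$L$ is a family~$x_i\in D_i$ with coherent maps $D(i\leqslant j)x_i\to x_j$. Colimits and the action of~$\cV$ are computed componentwise. Evaluation at~$i$ has a left adjoint~$\iota_i$, given by relative left Kan extension:
\begin{equation}\label{eq:iota}
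\iota_i(x)_j=\begin{cases}D(i\leqslant j)x&\text{if }i\leqslant j,\\ \varnothing&\text{otherwise.}\end{cases}
\end{equation}
In particular $\iota_i(x\ot v)\simeq\iota_i(x)\ot v$. The morphism~$m_q$ is the functor~$\iota_q$ for~$L^q$.

We say that~$Q$ has {\em bounded joins} if any two elements with a common upper bound have a least one.

\begin{proposition}\label{prop:lax}
The following statements hold.
\begin{enumerate}
\item The morphism~$e_q$ is a localization, and~$m_q$ is fully faithful.
\item If all~$D_i$ are atomically generated, then so is~$L$.
\item If~$D$ takes values in~$\PrV^\kappa$, then~$L$ lies in~$\PrV^\kappa$. If also~$Q$ has bounded joins, then so do the morphisms $e_q$, $m_q$, and $L^q\to L^{q'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since~$Q_{\geqslant q}$ is upward closed, extension by initial objects is a fully faithful left adjoint of~$e_q$. Therefore the right adjoint of~$e_q$ is fully faithful as well. By~\eqref{eq:iota}, the unit of the adjunction between~$m_q$ and evaluation at~$q$ is an equivalence.

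(2) We have $\Hom(\iota_i(x),x')\simeq\Hom(x,x'_i)$, compatibly with the action of~$\cV$. Hence~$\iota_i$ preserves atomic objects. The evaluations are jointly conservative, so that the images of atomic generators of the~$D_i$ generate~$L$.

(3) We may assume $\kappa<\infty$. The evaluations preserve colimits and are jointly conservative. Hence the objects~$\iota_i(x)$ with~$x\in D_i^\kappa$ are $\kappa$-compact generators, and they are closed under the action of~$\cV^\kappa$. This also settles~$m_q$. By~\eqref{eq:iota}, the object~$e_q\iota_i(x)$ is initial if~$i$ and~$q$ have no common upper bound, and it is $\iota_j(D(i\leqslant j)x)$ if~$j$ is their join. In both cases it is $\kappa$-compact. The same argument for the poset~$Q_{\geqslant q}$ applies to $L^q\to L^{q'}$.
\end{proof}

Let~$X$ be the diagram formed by all of the cospans~\eqref{eq:cospan}, with a single copy of~$L$. It is indexed by the union of the cone~$Q^\triangleleft$ and the cylinder~$Q\times[1]$ along~$Q\times\{1\}$.

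\begin{proposition}\label{prop:rectify}
The evaluation functors
\[
\End(X)\longrightarrow\Fun_\cV(L,L)\qquad\text{and}\qquad\End^\h(X)\longrightarrow\h\Fun_\cV(L,L)
\]
are fully faithful. An endomorphism~$T$ of~$L$ lies in the essential image of either if and only if, for each~$q$ separately, there are endomorphisms~$T'_q$ of~$L^q$ and~$T''_q$ of~$D_q$ with
\[
T'_qe_q\simeq e_qT\qquad\text{and}\qquad T'_qm_q\simeq m_qT''_q.
\]
These are then equivalent to the components of the lift of~$T$. In particular, the functor $\h\End(X)\to\End^\h(X)$ is an equivalence.
\end{proposition}

\begin{proof}
The shape of~$X$ gives
\[
\End(X)\simeq\Fun_\cV(L,L)\times_{\Nat(L,L^\bullet)}\End(L^\bullet)\times_{\Nat(D,L^\bullet)}\End(D),
\]
where~$L$ also denotes the constant diagram. By~\eqref{eq:ff} and Proposition~\ref{prop:lax}, the functors
\[
e^*\colon\End(L^\bullet)\to\Nat(L,L^\bullet)\qquad\text{and}\qquad m_*\colon\End(D)\to\Nat(D,L^\bullet)
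\]
are limits of fully faithful functors. The projection to the first factor is a composition of two pullbacks of these, and so it is fully faithful.

The component of~$eT$ at~$i\leqslant j$ is $L^{i\leqslant j}e_iT$. Hence~$eT$ has the form~$T'e$ with $T'\in\End(L^\bullet)$ if and only if each~$e_qT$ factors through~$e_q$. The component of~$T'm$ at~$i\leqslant j$ is $T'_jm_jD(i\leqslant j)$. Hence~$T'm$ is in the image of~$m_*$ if and only if each~$T'_qm_q$ factors through~$m_q$. By~\eqref{eq:ff}, the factorizations are unique up to equivalence.

Passage to homotopy categories preserves fully faithful functors and their essential images, so that the same proof applies to~$\End^\h(X)$. Finally, $\h\End(X)$ and~$\End^\h(X)$ are identified with the same full subcategory of~$\h\Fun_\cV(L,L)$.
\end{proof}

\subsection{Reduction to posets}

That every homotopy theory is a localization of a poset goes back to Barwick and Kan~\cite{BK}. We use the following form of this fact.

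\begin{lemma}\label{lem:poset}
For every small subcategory~$\cJ\subseteq\PrV$ there are a small poset~$Q$ with bounded joins and an essentially surjective functor $D\colon Q\to\cJ$ such that the restrictions $\End(\cJ)\to\End(D)$ and $\End^\h(\cJ)\to\End^\h(D)$ are equivalences.
\end{lemma}

\begin{proof}
By~\cite[Tag~02MD]{Kerodon}, the $\infty$-category~$\cJ$ is obtained from a poset~$Q_0$ by inverting a set of arrows. By~\cite[Tag~02ME]{Kerodon}, the maximum map exhibits~$Q_0$ in the same way as a localization of its poset~$Q$ of non-empty finite chains. Bounded joins in~$Q$ are given by unions. The composite $D\colon Q\to\cJ$ is essentially surjective, and~$D^*$ is fully faithful on presheaves. The left Kan extension of~$\Map_Q$ along~$D^\op\times D$ is therefore
\[
(C,C')\longmapsto\int^q\Map_\cJ(C,D_q)\times\Map_\cJ(D_q,C')\simeq(D_!D^*y(C'))(C)\simeq\Map_\cJ(C,C').
\]
An end is a limit weighted by the mapping space functor. It follows that restriction along~$D$ preserves all ends.
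\end{proof}

\section{The comparison of centers}\label{sec:comparison}

In this section we combine the preceding results, first on one admissible subcategory, and then on all of them at once.

\begin{definition}
A full subcategory $\cB\subseteq\PrV^\kappa$ is {\em ample} if it contains all free modules, and contains~$L(D)$ for every diagram $D\colon Q\to\cB$ on a small poset.
\end{definition}

By Proposition~\ref{prop:lax}, examples are~$\PrV$, the atomically generated modules, and~$\PrV^\kappa$ for every suitable~$\kappa$.

\begin{proposition}\label{prop:local}
Let~$\cB$ be ample, and let $\cJ\subseteq\cB$ be admissible. There are an object~$L$ of~$\cB$ and an admissible subcategory $\cJ^+\supseteq\cJ$ with the following properties.
\begin{enumerate}
\item Objects~$Z,Z'$ of~$\cZ(\cV)$ with $Z_L\simeq Z'_L$ are equivalent. Morphisms $f,g\colon Z\to Z'$ with $f_L\simeq g_L$ are homotopic.
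\item For each $[P]\in\rmZ(\Ho(\bbB))$ there is a~$Z$ with $Z_C\simeq P(C)$ for all~$C\in\cJ$.
\item For each $(P,p)\in\bfZ(\bbB)$ there is a~$Z$ with $Z|\cJ\cong(P,p)|\cJ$ in~$\End^\h(\cJ)$.
\item Each morphism $Z|\cJ^+\to Z'|\cJ^+$ in~$\End^\h(\cJ^+)$ agrees on~$\cJ$ with~$g|\cJ$ for some $g\colon Z\to Z'$ in~$\h\cZ(\cV)$. If the given morphism is invertible, then~$g$ can be chosen invertible.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $D\colon Q\to\cJ$ as in Lemma~\ref{lem:poset}, and form~$L$ and~$X$. By ampleness and Proposition~\ref{prop:lax}, the diagram~$X$ takes values in~$\cB$. Let~$\cJ^+$ be admissible and contain both~$\cJ$ and the values of~$X$. By Proposition~\ref{prop:linear} and Lemma~\ref{lem:poset}, the composition
\begin{equation}\label{eq:retraction}
\cZ(\cV)\longrightarrow\End(X)\longrightarrow\End(D)
\end{equation}
is an equivalence.

(1) By Proposition~\ref{prop:rectify}, the equivalence or homotopy extends from~$L$ to~$X$. Now restrict it to~$D$ and use~\eqref{eq:retraction}.

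(2) The endomorphism $T=P(L)$ meets the criterion of Proposition~\ref{prop:rectify} with $T'_q=P(L^q)$ and $T''_q=P(D_q)$. The restriction of its lift to~$D$ has the form~$Z|D$. Thus $Z_{D_q}\simeq P(D_q)$ for all~$q$, and~$D$ is essentially surjective.

(3) By Proposition~\ref{prop:rectify}, the object~$(P,p)|X$ of~$\End^\h(X)$ comes from~$\End(X)$. Hence $(P,p)|D\cong Z|D$ for some~$Z$. Lemma~\ref{lem:poset} turns this into an isomorphism over~$\cJ$.

(4) Restrict the morphism to~$X$. By Proposition~\ref{prop:rectify} it comes from a unique morphism $Z|X\to Z'|X$ in~$\h\End(X)$. The restriction of the latter to~$D$ is~$g|D$ for a unique~$g$. Both steps preserve invertibility, and we conclude again by Lemma~\ref{lem:poset}.
\end{proof}

\begin{theorem}\label{thm:ample}
Let~$\cV$ be any presentably monoidal $\infty$-category, let~$\kappa$ be suitable or~$\infty$, and let $\cB\subseteq\PrV^\kappa$ be ample. Then
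\[
\Theta\colon\h\cZ_\kappa(\cV)\longrightarrow\bfZ(\bbB)
\]
is an equivalence of tensor categories, and the characteristic homomorphism of~$\bbB$ is bijective.
\end{theorem}

\begin{proof}
Fix one object~$L_0$ of~$\cB$ with property~(1) of Proposition~\ref{prop:local}. In this proof,~$\cJ$ ranges over the admissible subcategories that contain~$L_0$. They are directed, and they exhaust~$\cB$.

{\em Isomorphism classes.} By~(1), the map $\Iso(\h\cZ_\kappa(\cV))\to\rmZ(\Ho(\bbB))$ is injective. Given~$[P]$, property~(2) provides an object~$Z^\cJ$ for each~$\cJ$. All of these act on~$L_0$ as~$P(L_0)$, so that by~(1) they are equivalent to a single~$Z$. Hence $Z_C\simeq P(C)$ for all~$C\in\cB$. The case~$C=\cV$ shows that~$Z$ lies in~$\cZ_\kappa(\cV)$. The map is therefore bijective, and it remains to prove that~$\Theta$ is an equivalence.

{\em Morphisms.} By~(1), the functor~$\Theta$ is faithful. Given $f\colon\Theta Z\to\Theta Z'$, property~(4) provides, for each~$\cJ$, a morphism~$g^\cJ$ that induces~$f$ on~$\cJ$. These agree on~$L_0$, so that they are all equal to a single~$g$ in~$\h\cZ(\cV)$. Then~$\Theta g=f$.

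{\em Objects.} Given~$(P,p)$, choose $Z\in\cZ_\kappa(\cV)$ with $Z_C\simeq P(C)$ for all~$C$. Let~$S(\cJ)$ be the set of isomorphisms $Z|\cJ\to(P,p)|\cJ$ in~$\End^\h(\cJ)$. It is non-empty by~(3) and~(1). The automorphism group~$G$ of~$Z$ in~$\h\cZ(\cV)$ acts on it, freely by~(1), and the restriction maps are equivariant. By~(4), the image of $S(\cJ^+)\to S(\cJ)$ is a single orbit~$O(\cJ)$. For every $\cJ'\supseteq\cJ^+$, the image of~$S(\cJ')$ is a non-empty $G$-stable subset of this orbit, hence equal to it.

Now suppose $\cJ_1\subseteq\cJ_2$, and choose~$\cJ'$ to contain~$\cJ_1^+$ and~$\cJ_2^+$. Both orbits~$O(\cJ_1)$ and~$O(\cJ_2)$ are images of~$S(\cJ')$. Thus restriction is an equivariant map $O(\cJ_2)\to O(\cJ_1)$ between free orbits, and so a bijection. The inverse limit of the~$O(\cJ)$ is therefore non-empty. An element of it is a family of isomorphisms $Z_C\cong P(C)$ that is compatible with every $1$-morphism of~$\bbB$. This is an isomorphism $\Theta Z\cong(P,p)$.
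\end{proof}

\begin{remark}
Passing to the limit over~$\cJ$ in Proposition~\ref{prop:linear} identifies the space of endomorphisms of the identity functor of~$\cB$ with the core of~$\cZ_\kappa(\cV)$. This space is the homotopy coherent center in the sense of~\cite{Szymik}. For ample~$\cB$, its components thus correspond bijectively to both~$\Iso(\bfZ(\bbB))$ and~$\rmZ(\h\cB)$. This settles, for these bicategories, the comparison on components that is suggested in~\cite[Remark~2.2]{MS}.
\end{remark}

\section{The bicategory of algebras and bimodules}\label{sec:algebras}

Lax limits over infinite posets lead to algebras with infinitely many objects. To return to algebras with one object, we use retracts.

\begin{lemma}\label{lem:retract}
Let~$\bbA$ be a full sub-bicategory of a bicategory~$\bbB$. Suppose that for each object~$x$ of~$\bbB$ there are $1$-morphisms $i_x\colon x\to\bar x$ and $r_x\colon\bar x\to x$ with~$\bar x$ in~$\bbA$ and $r_xi_x\cong\Id$. Then restriction is an equivalence $\bfZ(\bbB)\to\bfZ(\bbA)$ and a bijection $\rmZ(\Ho(\bbB))\to\rmZ(\Ho(\bbA))$.
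\end{lemma}

\begin{proof}
We may work in a $2$-category. Fix the data, with identities for~$x$ in~$\bbA$, and write $\bar M=i_yMr_x$ for $M\colon x\to y$. Given~$(P,p)$ in~$\bfZ(\bbA)$, put $P'(x)=r_xP(\bar x)i_x$. Define $p'(M)\colon P'(y)M\to MP'(x)$ as~$r_yp(\bar M)i_x$, with~$r_xi_x$ cancelled in the source and~$r_yi_y$ in the target. This is natural in~$M$. It is multiplicative, because~$p$ is multiplicative and is natural for the isomorphism $\bar M\bar N\cong\overline{MN}$. Then~$p'(\Id)$ is an invertible idempotent, hence the identity. Morphisms extend by $f'(x)=r_xf(\bar x)i_x$. We obtain a section of the restriction functor.

If~$(P,p)$ is defined on all of~$\bbB$, there are isomorphisms
\[
r_xp(i_x)\colon P'(x)\longrightarrow r_xi_xP(x)\cong P(x),
\]
natural in~$(P,p)$. They form a morphism in~$\bfZ(\bbB)$, as one sees by applying multiplicativity to both sides of $\bar Mi_x\cong i_yM$. So the section is an inverse. The same formulas, read up to isomorphism, prove the second claim.
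\end{proof}

The next result is a version of the classical passage from rings with several objects to rings with enough idempotents. The last step of its proof is the standard recognition argument for atomic generators, as in~\cite[Section~1]{Ramzi:dualizable}.

\begin{proposition}\label{prop:retract}
If~$\cV$ has a zero object, then every atomically generated module~$C$ is a retract in~$\PrV$ of~$\LMod_A(\cV)$ for some algebra~$A$.
\end{proposition}

\begin{proof}
Let~$(x_s)$ be a set of atomic generators, and let~$x$ be their coproduct. For any objects~$c$ and~$c'$ there is a morphism $c\ot\one\to c\ot0\to c'$, since~$c\ot0$ is initial. Hence each~$x_s$ is a retract of~$x$.

Let $A=\Hom(x,x)$ be the endomorphism algebra~\cite[Section~4.7.1]{HA}. Its action on~$x$ defines a morphism $T\colon\LMod_A(\cV)\to C$ with~$T(A)\simeq x$ that induces an equivalence $\Hom(A,A)\to\Hom(x,x)$. If~$R$ is the right adjoint of~$T$, this says that the unit $A\to RT(A)$ is an equivalence. So the counit is an equivalence at~$x$, and therefore at its retracts. Thus $a_s=R(x_s)$ is a retract of~$A$ with $T(a_s)\simeq x_s$. In particular,~$a_s$ is atomic.

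The map $\Hom(a_s,N)\to\Hom(x_s,TN)$ is an equivalence for~$N=A$, and hence for the retracts~$N=a_t$. Both sides commute with colimits and with the action of~$\cV$ in the variable~$N$. The map is therefore an equivalence for all~$N$ in the submodule~$C'$ that is generated under colimits by the objects~$a_t\ot v$. It follows that~$T$ is fully faithful on~$C'$. The right adjoint of~$T|C'$ is conservative, because the~$x_s$ generate. Hence the composition $C'\to\LMod_A(\cV)\to C$ is an equivalence.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:morita}
Let~$\cV$ be a presentably monoidal $\infty$-category. The action of the coherent center induces an equivalence of tensor categories and an isomorphism of monoids
\[
\h\cZ(\cV)\simeq\bfZ(\bbP(\cV))\qquad\text{and}\qquad\Iso(\h\cZ(\cV))\cong\rmZ(\Ho(\bbP(\cV))).
\]
If~$\cV$ has a zero object, the same holds with the Morita bicategory~$\bbM(\cV)$ in place of~$\bbP(\cV)$. In both cases the characteristic homomorphism is bijective.
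\end{theorem}

\begin{proof}
The first part is a case of Theorem~\ref{thm:ample}. For the second, Proposition~\ref{prop:retract} lets us apply Lemma~\ref{lem:retract} to $\bbM(\cV)\subseteq\bbP(\cV)$.
\end{proof}

\begin{corollary}
If~$\cV$ has a zero object, there is one algebra~$A$ such that every object of~$\cZ(\cV)$ is determined up to equivalence by the class of the $(A,A)$-bimodule that it defines.
\end{corollary}

\begin{proof}
Choose~$A$ so that an atomically generated module~$L$ as in Proposition~\ref{prop:local}(1) is a retract of $C=\LMod_A(\cV)$, with maps~$i$ and~$r$. Then $Z_L\simeq rZ_Ci$.
\end{proof}

\section{Applications}\label{sec:examples}

In this section we evaluate the results for ordinary tensor categories and for derived categories.

\subsection{Rings and fusion categories}

Let~$\cV$ be the ordinary category of modules over a commutative ring~$R$. A half-braiding is a transformation between colimit-preserving functors, and its component at the generator~$R$ is prescribed. The symmetry is therefore the only one, and~$\cZ(\cV)\simeq\cV$. For~$R=\bbZ$, Theorem~\ref{thm:morita} recovers~\cite[Theorem~6.4]{MS}. It also shows that every element in the center of the classifying category has the form $A\mapsto[A\ot_RM]$, for a module~$M$ that is unique up to isomorphism.

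\begin{remark}
For~$R=\bbZ$, the last statement is~\cite[Proposition~6.1]{MS}. The argument given there treats the families for which $P(B)\ot_BN\cong N\ot_AP(A)$ {\em naturally} in~$N$. Without naturality, it identifies~$P(A)$ only as a one-sided module. Theorem~\ref{thm:morita} supplies the remaining step.
\end{remark}

\begin{corollary}
Let~$\mathbf{F}$ be a fusion category, and let~$M$ be an object of it. The elements of $\rmZ(\Ho(\bbM(\Ind\mathbf{F})))$ with value~$[M]$ at the unit algebra correspond bijectively to the isomorphism classes of objects in~$\bfZ(\mathbf{F})$ with underlying object isomorphic to~$M$.
\end{corollary}

\begin{proof}
Half-braidings on~$M$ extend uniquely from~$\mathbf{F}$ to~$\Ind\mathbf{F}$. Now apply Theorem~\ref{thm:morita}.
\end{proof}

Thus the kernel and the obstructions that are computed in~\cite[Section~5]{MS} for the bicategory with one object both disappear once all algebras are admitted as objects.

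\subsection{Differential graded algebras and ring spectra}

Let~$k$ be a commutative ring spectrum, and let $\cV=\Mod_k$. If~$k$ is an ordinary commutative ring, then~$\bbM(\cV)$ is the {\em derived Morita bicategory}: its objects are the dg algebras over~$k$, and its morphism categories are the triangulated categories $\mathbf{D}(B\ot^{\mathrm{L}}_kA^\op)$, see~\cite[Section~7.1.4]{HA}. Moreover,~$\h\PrV^\omega$ is Tabuada's Morita homotopy category~$\mathbf{Hmo}_k$ of small dg categories~\cite{Tabuada}, by~\cite{Cohn}.

The coherent center is known~\cite{BFN}. Indeed, $\cV\bt\cV\simeq\Mod_{k\ot k}$, with the tensor product taken over the sphere. By~\cite[Theorem~4.8.4.1]{HA}, the linear endofunctors of~$\Mod_k$ over this base are the modules over
\[
k\ot_{k\ot k}k=\THH(k).
\]
The underlying object is given by restriction along $k\to\THH(k)$. The obvious central objects $A\mapsto A\ot_kM$, among them the unit, are given by restriction along the augmentation $\THH(k)\to k$. Theorems~\ref{thm:morita} and~\ref{thm:ample} now yield the following.

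\begin{corollary}\label{cor:THH}
There is an equivalence $\bfZ(\bbM(\Mod_k))\simeq\h\Mod_{\THH(k)}$, and the center of $\Ho(\bbM(\Mod_k))$ is the set of equivalence classes of $\THH(k)$-modules. For an ordinary commutative ring~$k$, the center of~$\mathbf{Hmo}_k$ consists of the classes of those modules that are perfect over~$k$.
\end{corollary}

\begin{example}
If~$k$ is the sphere, then $\THH(k)\simeq k$. The Drinfeld center of the bicategory of ring spectra and bimodules is therefore the stable homotopy category. Likewise, the center of the homotopy category of small idempotent complete stable $\infty$-categories is the monoid of homotopy types of finite spectra.
\end{example}

\begin{example}
Let~$k$ be an ordinary commutative ring. Elements of positive degree in~$\pi_*\THH(k)$ act trivially on the homotopy of modules that are restricted along the augmentation. Hence all central objects are of the obvious kind if and only if $\THH(k)\simeq k$. This is true for~$k=\bbQ$. It is false for~$k=\bbZ$, since $\pi_3\THH(\bbZ)\cong\bbZ/2$ by B\"okstedt's calculation, see~\cite{KN}. So the literal derived analogue of~\cite[Theorem~6.4]{MS} fails.
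\end{example}

Let~$\HH^n(A)$ be the group of morphisms $A\to\Sigma^nA$ in the derived category of bimodules. Call a family of classes $c_A\in\HH^n(A)$, one for each dg algebra, {\em natural} if~$c_B$ and~$c_A$ induce the same morphism $N\to\Sigma^nN$ for every dg $(B,A)$-bimodule~$N$.

\begin{corollary}
Let~$k=\bbF_p$, and let~$\sigma$ have degree~$2$. The center of the classifying category of the derived Morita bicategory is in bijection with the isomorphism classes of graded $\bbF_p[\sigma]$-modules. The center of~$\mathbf{Hmo}_k$ corresponds to the finite-dimensional ones. The group of natural families in~$\HH^n$ is~$\bbF_p$ for~$n=0$ and~$n=3$, and it is zero for all other~$n$.
\end{corollary}

\begin{proof}
Write $R=\THH(\bbF_p)$. By B\"okstedt's theorem, $\pi_*R=\bbF_p[\sigma]$, see~\cite{KN}. Every graded module over this ring has a free resolution of length one, and so it is realized by a cofiber of free $R$-modules. Every isomorphism between the homotopy modules of two $R$-modules is realized, by the universal coefficient sequence. This proves the first two claims.

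Natural families are the morphisms $\Theta(k)\to\Theta(\Sigma^nk)$. By Corollary~\ref{cor:THH}, they form the group of homotopy classes of $R$-linear maps $k\to\Sigma^nk$. The cofiber sequence $\Sigma^2R\to R\to k$ shows that this group is as stated.
\end{proof}

\section{A counterexample without a zero object}\label{sec:counter}

It is natural to ask whether Theorem~\ref{thm:morita} holds for~$\bbM(\cV)$ with no hypothesis on~$\cV$. In this section we show that it does not, even for ordinary categories. We modify the twisted graded vector spaces of~\cite[Section~5.5]{MS} so that no interesting algebra involves more than one degree.

Let $G=(\bbZ/2)^3$, with neutral element~$e$ and with the normalized $3$-cocycle $\omega(f,g,h)=(-1)^{f_1g_2h_3}$. The objects of~$\cV$ are the pairs~$(M,g)$ of a rational vector space~$M$ and a {\em degree}~$g\in G$, together with two further objects~$\bot$ and~$\top$. The morphisms between pairs of the same degree are the linear maps, and there are none between pairs of different degrees. The object~$\bot$ is initial and~$\top$ is terminal, and there are no other morphisms.

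The colimit of a diagram is~$\bot$ if all of its terms are~$\bot$. It is~$\top$ if the diagram contains~$\top$ or two different degrees. Otherwise it is computed in vector spaces of the one degree that occurs, with~$\bot$ replaced by zero. The objects $\bot$,~$\top$, and~$(\bbQ^n,g)$ are compact and generate under filtered colimits, so that~$\cV$ is locally finitely presentable.

Put $(M,g)\ot(N,h)=(M\ot N,gh)$, with the associator twisted by~$\omega$. Any product with a factor~$\bot$ is~$\bot$, and any other product with a factor~$\top$ is~$\top$. The remaining structure maps are uniquely determined. Since multiplication by a group element permutes the degrees, the description of colimits shows that~$\ot$ preserves them in each variable.

\begin{proposition}
For this presentably monoidal category~$\cV$, the characteristic homomorphism of~$\bbM(\cV)$ is neither injective nor surjective.
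\end{proposition}

\begin{proof}
An algebra receives a morphism from the unit~$(\bbQ,e)$. It is therefore either~$\top$ or an ordinary $\bbQ$-algebra in degree~$e$. As~$\omega$ is normalized, the bimodules between ordinary algebras are~$\bot$,~$\top$, and the pairs~$(N,g)$ with~$N$ an ordinary bimodule. If one of the two algebras is~$\top$, only~$\bot$ and~$\top$ occur. Composition is given by $(N,g)\ot_B(N',h)=(N\ot_BN',gh)$ and by the rules above for~$\bot$ and~$\top$.

Let $\chi\colon G\to\{\pm1\}$ be a non-trivial character. Let~$P$ be the family of identities, and let~$p$ be multiplication by~$\chi(g)$ on~$(N,g)$ and the identity on~$\bot$ and~$\top$. This is an object of~$\bfZ(\bbM(\cV))$ that maps to the unit of the center of the classifying category. An isomorphism with the unit object would be a non-zero scalar at the algebra~$\bbQ$, and compatibility with~$(\bbQ,g)$ would force~$\chi(g)=1$. Hence the homomorphism is not injective.

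Now let $z=(1,0,0)$. The family with $P(A)=(A,z)$ and $P(\top)=\top$ is central in the classifying category, because~$G$ is abelian. Suppose it lifts to the Drinfeld center. Then the isomorphisms~$p(\bbQ,g)$ over the algebra~$\bbQ$ are scalars~$\varphi(g)$, and multiplicativity gives
\[
\frac{\varphi(g)\varphi(h)}{\varphi(gh)}=\frac{\omega(z,g,h)\,\omega(g,h,z)}{\omega(g,z,h)}=(-1)^{g_2h_3}.
\]
The left side is symmetric in~$g$ and~$h$, and the right side is not. Hence the homomorphism is not surjective.
\end{proof}

\begin{remark}
Theorem~\ref{thm:morita} still applies to~$\bbP(\cV)$ in this example. We have not characterized the unpointed~$\cV$ for which algebras with one object suffice. Our proof also uses large algebras, and it makes no claim about bicategories of finite-dimensional ones.
\end{remark}

\end{document}
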